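# Belavkin's dilation theorem for quantum stochastic germs by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavkin showed that a quantum stochastic germ on a ⋆-semigroup is conditionally positive definite exactly when it dilates to a triangular representation on a pseudo-Hilbert space. Earlier proofs construct the entries of this representation separately and verify their cocycle identities. We obtain the whole representation at once, as a quotient of the direct sum of two actions that are given in advance. The one computation needed is the completion of a square, and the cocycle identities follow as consequences. The proof is self-contained and assumes no boundedness, continuity or linearity of the germ.

## 1. Earlier proofs and what is new

The main theorem of Belavkin's note [1] extends the Evans–Lewis theorem [5] to quantum stochastic differentials. It states that four properties of a germ are equivalent:

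- (i) its dissipator is positive definite;
- (ii) it is built from a representation $j$, a derivation $k$ and a map $l$ satisfying a coboundary identity;
- (iii) it has a triangular pseudo-Hilbert dilation;
- (iv) it is conditionally positive definite.

The note only sketches the proof, and refers to [3] for the main implication. I know of two methods for that implication.

**The Kolmogorov method.** One takes a Kolmogorov decomposition of the dissipator and defines $j$ by the formula that the derivation identity forces. One then shows that $j$ is well defined, multiplicative and ⋆-preserving. Belavkin writes this out for operator algebras in [2, §4]. Lindsay and Parthasarathy [6] and Skalski [7] use the method for bounded stochastic generators.

**The kernel method.** In the non-stochastic setting there is a shorter route. One performs the GNS construction on the kernel of the counit or of the multiplication map, as in Schürmann [8] and Barreto, Bhat, Liebscher and Skeide [9]. Then $j$ is simply left multiplication.

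To reach (iii) by either method, one must also introduce $k$, $l$ and two coefficient operators. One must then establish the derivation identity, the coboundary identity, a symmetry relation for $l$, and the formulas for the blocks of the germ. Finally these pieces are assembled into $3\times3$ matrices, which are shown to form a representation.

**What is new** is a direct construction for (iv)⇒(iii), Step 2 below, which needs none of those verifications and no assembly. We adjoin the dual of the given representation to the free module, and let the semigroup act on the two summands separately. An explicit form-preserving map sends this sum onto Belavkin's pseudo-Hilbert space, so the action passes to that space. In particular, (i)⇔(iii)⇔(iv) is proved without introducing a cocycle or multiplying two block matrices.

The other ingredients are known. The kernel $N$ in Step 1 is that of the kernel method. Belavkin used an indefinite GNS construction for scalar functions in [3]. Adjoining a dual space is the familiar hyperbolic construction for quadratic forms. Step 4, which identifies (ii) with the entries of (iii), is Belavkin's matrix calculation read in both directions.

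Section 5 proves the other theorem of [1], that germs of positive definite processes satisfy (iv).

## 2. The theorem

### Conventions

Forms are antilinear in the first variable, and tensor products are algebraic. For a pre-Hilbert space $X$, let $X'\supseteq X$ be the space of all antilinear functionals on $X$. For $\omega\in X'$ write $\langle u|\omega\rangle=\omega(u)$ and $\langle\omega|u\rangle=\overline{\omega(u)}$. Every linear map $A:X\to Y'$ has an adjoint $A^\dagger:Y\to X'$, given by $\langle u|A^\dagger w\rangle=\langle Au|w\rangle$.

Let $B$ be a semigroup with unit $1$ and involution $\star$. A *representation* of $B$ on a space with a Hermitian form is a unital multiplicative family of linear operators $\pi(x)$ such that
$$(\pi(x)\xi\,|\,\chi)=(\xi\,|\,\pi(x^\star)\chi).$$
This covers both the $*$-representations and the $\flat$-representations of [1].

Fix pre-Hilbert spaces $\mathcal D$ and $\mathcal D^\bullet$, and a representation $i$ of $B$ on $\mathcal D$. (In [1], $\mathcal D^\bullet=\mathcal K\otimes\mathcal D$, where $\mathcal K$ is the noise space.) The formula
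$$\langle\eta|i'(x)\omega\rangle=\langle i(x^\star)\eta|\omega\rangle$$
extends $i$ to a unital multiplicative action $i'$ on $\mathcal D'$. Put
$$V=\mathcal D\oplus\mathcal D^\bullet,\qquad \iota(x)(\eta\oplus\zeta)=i(x)\eta\in\mathcal D\subseteq V .$$

A *germ* is any family of linear maps
$$\boldsymbol\lambda(x)=\begin{pmatrix}\lambda(x)&\lambda_\bullet(x)\\ \lambda^\bullet(x)&\lambda^\bullet_\bullet(x)\end{pmatrix}:V\to V'
\qquad\text{with}\qquad \boldsymbol\lambda(x^\star)=\boldsymbol\lambda(x)^\dagger .$$
Put $D=\lambda(1)$. The *dissipator*, which [1] writes block by block, is defined by
$$
\begin{aligned}
\langle u|\Delta(y,x)v\rangle={}&\langle u|\boldsymbol\lambda(y^\star x)v\rangle-\langle\iota(y)u|\boldsymbol\lambda(x)v\rangle\\
&-\langle u|\boldsymbol\lambda(y^\star)\iota(x)v\rangle+\langle\iota(y)u|\boldsymbol\lambda(1)\iota(x)v\rangle .
\end{aligned}\tag{1}
$$

Given a pre-Hilbert space $\mathcal D^\circ$, the associated *pseudo-Hilbert space* is $\mathcal E=\mathcal D'\oplus\mathcal D^\circ\oplus\mathcal D$. Its Hermitian form is determined by
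$$(\xi|\xi)=2\operatorname{Re}\langle\xi^+|\xi^-\rangle+\|\xi^\circ\|^2+\langle\xi^+|D\xi^+\rangle,\qquad \xi=(\xi^-,\xi^\circ,\xi^+).\tag{2}$$
This form is nondegenerate. Indeed, if $\xi\perp\mathcal E$, testing against the three summands in turn gives $\xi^+=0$, $\xi^\circ=0$ and $\xi^-=0$.

### Statement

**Theorem 1 (Belavkin).** *For a germ $\boldsymbol\lambda$ the following are equivalent. In* (i) *and* (iv), *$(x_r,v_r)$ ranges over all finite families in $B\times V$.*

**(i)** $\sum_{r,s}\langle v_s|\Delta(x_s,x_r)v_r\rangle\ge0$.

**(ii)** *There are a pre-Hilbert space $\mathcal D^\circ$, a representation $j$ of $B$ on it, and linear maps*
$$k(x):\mathcal D\to\mathcal D^\circ,\quad l(x):\mathcal D\to\mathcal D',\quad R:\mathcal D^\bullet\to\mathcal D',\quad S:\mathcal D^\bullet\to\mathcal D^\circ$$
*such that, with $k^*(x)=k(x^\star)^\dagger$ and $l^*(x)=l(x^\star)^\dagger$,*
$$
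\begin{aligned}
k(yx)&=j(y)k(x)+k(y)i(x),\\
k^*(yx)&=i'(y)k^*(x)+k^*(y)j(x),\\
l(yx)&=i'(y)l(x)+k^*(y)k(x)+l(y)i(x),
\end{aligned}\tag{3}
$$
$$l(x)+Di(x)=l^*(x)+i'(x)D,\tag{4}$$
$$\boldsymbol\lambda(x)=\begin{pmatrix}l(x)+Di(x)&k^*(x)S+i'(x)R\\ S^\dagger k(x)+R^\dagger i(x)&S^\dagger j(x)S\end{pmatrix}.\tag{5}$$

**(iii)** *There are a pseudo-Hilbert space $\mathcal E$, a representation $J$ of $B$ on it, and a linear map $L:V\to\mathcal E$, of the block shapes*
$$J(x)=\begin{pmatrix}i'(x)&*&*\\0&*&*\\0&0&i(x)\end{pmatrix},\qquad L=\begin{pmatrix}0&*\\0&*\\I&0\end{pmatrix},\tag{6}$$
*such that $\boldsymbol\lambda(x)=L^\flat J(x)L$, that is,*
$$\langle u|\boldsymbol\lambda(x)v\rangle=(Lu\,|\,J(x)Lv)\qquad(u,v\in V).\tag{7}$$

**(iv)** *If $\sum_{r,s}\langle v_s|\iota(x_s^\star x_r)v_r\rangle=0$, then $\sum_{r,s}\langle v_s|\boldsymbol\lambda(x_s^\star x_r)v_r\rangle\ge0$.*

The maps $R,S,R^\dagger,S^\dagger$ are called $L^-_\bullet,L^\circ_\bullet,L^\bullet_+,L^\bullet_\circ$ in [1]. Section 4 treats two points that the wording of [1] leaves implicit: the shapes (6), and the ranges of $R^\dagger$ and $S^\dagger$.

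## 3. Proof

Let $F=\mathbb CB\otimes V$, where $\mathbb CB$ is the vector space with basis $B$. Identify $v$ with $1\otimes v$, so that $\mathcal D\subseteq V\subseteq F$. Define an action of $B$, a Hermitian form and a linear map on $F$ by
$$y(x\otimes v)=yx\otimes v,\qquad [\,y\otimes u,\;x\otimes v\,]=\langle u|\boldsymbol\lambda(y^\star x)v\rangle,\qquad p(x\otimes v)=\iota(x)v .$$
These definitions give
$$[xf,g]=[f,x^\star g],\qquad p(xf)=i(x)pf.\tag{8}$$
The map $p$ is a projection onto $\mathcal D$. Hence $F=N\oplus\mathcal D$, where $N=\ker p=(1-p)F$.

### Step 1: (i)⇔(iv)

Let $f=\sum_r x_r\otimes v_r$. The two sums in (iv) are $\|pf\|^2$ and $[f,f]$. By (1), the sum in (i) is $[f-pf,\,f-pf]$. So both conditions say that
$$[n,n]\ge0\quad\text{for all }n\in N.\tag{P}$$

### Step 2: (P)⇒(iii)

On $M=\mathcal D'\oplus F$ define an action and a Hermitian form by
$$x(\omega,f)=(i'(x)\omega,\;xf),\qquad \{(\omega,f),(\theta,g)\}=[f,g]+\langle pf|\theta\rangle+\langle\omega|pg\rangle .$$
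By (8) and the definition of $i'$, this action is a representation.

By (P) and the Cauchy–Schwarz inequality, the quotient of $N$ by its null vectors is a pre-Hilbert space $\mathcal D^\circ$. For $n\in N$, let $\bar n\in\mathcal D^\circ$ be its class, and let $[\,\cdot\,,n]\in\mathcal D'$ be the functional $\eta\mapsto[\eta,n]$. Define
$$T:M\to\mathcal E,\qquad T(\omega,\;n+\eta)=\big(\omega+[\,\cdot\,,n],\ \bar n,\ \eta\big)\qquad(n\in N,\ \eta\in\mathcal D).$$
This map is linear and onto. For $m=(\omega,n+\eta)$, we complete the square in (2):
$$
\begin{aligned}
(Tm|Tm)&=2\operatorname{Re}\langle\eta|\omega\rangle+2\operatorname{Re}[\eta,n]+[n,n]+[\eta,\eta]\\
&=2\operatorname{Re}\langle\eta|\omega\rangle+[n+\eta,\,n+\eta]=\{m,m\}.
\end{aligned}
$$
By polarization, $T$ preserves the forms.

Since $T$ is onto and $\mathcal E$ is nondegenerate, $\ker T$ consists exactly of the vectors orthogonal to all of $M$. This subspace is invariant, because $\{xm,m_1\}=\{m,x^\star m_1\}$. Therefore
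$$J(x)Tm=T(xm)$$
defines a representation on $\mathcal E$. Put $Lv=T(0,v)$. Then
$$(Lu|J(x)Lv)=[u,\;x\otimes v]=\langle u|\boldsymbol\lambda(x)v\rangle,$$
which is (7). The first columns in (6) follow from $T(\omega,\eta)=(\omega,0,\eta)$ for $\eta\in\mathcal D$. The last rows follow from $T(\omega,f)^+=pf$ and (8).

### Step 3: (iii)⇒(P)

For $n=\sum_r x_r\otimes v_r\in N$, put $\xi=\sum_r J(x_r)Lv_r$. By (7), $[n,n]=(\xi|\xi)$. By (6), $\xi^+=pn=0$. Hence (2) gives $[n,n]=\|\xi^\circ\|^2\ge0$.

### Step 4: (ii) is (iii) written in entries

Take arbitrary operators of the shapes (6), and name their entries:
$$J(x)=\begin{pmatrix}i'(x)&h(x)&l(x)\\0&j(x)&k(x)\\0&0&i(x)\end{pmatrix},\qquad L=\begin{pmatrix}0&R\\0&S\\I&0\end{pmatrix}.$$
By (2),
$$
\begin{aligned}
(\xi|J(x)\chi)={}&\langle\xi^-|i(x)\chi^+\rangle+\langle\xi^+|i'(x)\chi^-\rangle+\langle\xi^\circ|j(x)\chi^\circ\rangle\\
&+\langle\xi^\circ|k(x)\chi^+\rangle+\langle\xi^+|h(x)\chi^\circ\rangle+\langle\xi^+|(l(x)+Di(x))\chi^+\rangle .
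\end{aligned}\tag{9}
$$
The requirements of (iii) now translate one at a time.

* *Adjoints.* The condition is $(\xi|J(x)\chi)=\overline{(\chi|J(x^\star)\xi)}$. The sum of the first two terms of (9) has this symmetry by the definition of $i'$. For the remaining terms it says exactly that $j(x)=j(x^\star)^\dagger$, that $h=k^*$, and that (4) holds.
* *Products.* With $h=k^*$, the nontrivial entries of $J(yx)=J(y)J(x)$ are $j(yx)=j(y)j(x)$ and the identities (3).
* *Unit.* If $J(1)=I$, then $j(1)=I$. Conversely, if $j(1)=I$ and $J$ is multiplicative, then $J(1)$ is a unitriangular, hence invertible, idempotent. So $J(1)=I$.
* *Factorization.* Substituting $\xi=Lu$ and $\chi=Lv$ in (9) turns (7) into (5).

Thus (ii)⇔(iii), and Theorem 1 is proved. ∎

## 4. Remarks

**The role of the summand $\mathcal D'$.** The ordinary indefinite GNS space $F/F^\perp$ gives a factorization like (7) for every germ. It need not have the structure (2) and (6). For $\boldsymbol\lambda=0$, for instance, it is the zero space and retains no trace of $i$. In $M$, a vector $(\omega,f)$ orthogonal to $\mathcal D'$ must have $pf=0$. So $p$ survives the passage to the quotient, and this forces the triangular shape.

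**The shapes (6) are part of the theorem.** In [1] they appear in the proof rather than in the statement of (iii), and (iii)⇒(iv) is deduced from "this construction". Belavkin's later scalar version [4, Theorem 2] includes them in the statement. Including them makes the existence assertion stronger, and the converse is false if they are simply dropped. To see this, take
$$B=\{1\},\quad \mathcal D=\mathcal D^\bullet=\mathbb C,\quad \mathcal D^\circ=0,\quad \boldsymbol\lambda(1)=\operatorname{diag}(0,-2).$$
Then $J(1)=I$ and $L(\eta\oplus\zeta)=(-\zeta,0,\zeta)$ satisfy (7), but (iv) fails for $v=0\oplus1$.

**The ranges of $R^\dagger$ and $S^\dagger$.** For a general form-valued germ these maps take values in $(\mathcal D^\bullet)'$, whereas [1] writes them as maps into $\mathcal D^\bullet$. By (5), that is possible only if every $\lambda^\bullet(x)$ and $\lambda^\bullet_\bullet(x)$ takes values in $\mathcal D^\bullet$. Whenever they do, our construction has the smaller ranges. Indeed, $\mathcal D^\bullet\subseteq N$, so $L\zeta=([\,\cdot\,,\zeta],\bar\zeta,0)$ for $\zeta\in\mathcal D^\bullet$. Thus $R=\lambda_\bullet(1)$ and $\langle\zeta|S^\dagger\bar n\rangle=[\zeta,n]$. For $n=\sum_r x_r\otimes(\eta_r\oplus\zeta_r)\in N$ this gives
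$$R^\dagger=\lambda^\bullet(1),\qquad S^\dagger\bar n=\sum_r\big(\lambda^\bullet(x_r)\eta_r+\lambda^\bullet_\bullet(x_r)\zeta_r\big).$$
So the proof covers both the form-valued and the operator-valued reading of [1].

## 5. Germs of positive definite processes

For completeness we prove the companion theorem of [1]. The argument is Belavkin's, condensed, and I claim no novelty for it.

Let $\mathfrak D$ be the span of the vectors $\eta\otimes e(f)$, where $\eta\in\mathcal D$ and $e(f)$ is the exponential vector of $f\in\mathcal K\otimes L^2(\mathbb R_+)$. Let $\mathfrak D_t$ be the span of those with $f$ supported in $[0,t)$. An adapted process $\phi_t(x):\mathfrak D\to\mathfrak D'$ is *positive definite* if
$$\sum_{r,s}\langle\psi_s|\phi_t(x_s^\star x_r)\psi_r\rangle\ge0$$
for all $t$ and all finite families $(x_r,\psi_r)$ in $B\times\mathfrak D$.

Fix $t\ge0$. Given coefficients $\alpha^\mu_\nu(t,x)$, define forms on $V_t=\mathfrak D_t\oplus(\mathcal K\otimes\mathfrak D_t)$ by
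$$\boldsymbol\lambda=\begin{pmatrix}\alpha^-_+&\alpha^-_\bullet\\ \alpha^\bullet_+&\mathbf 1\otimes\phi_t+\alpha^\bullet_\bullet\end{pmatrix},\qquad \iota=\begin{pmatrix}\phi_t&0\\0&0\end{pmatrix}.$$
For $a\in\mathcal K$ write $e_\varepsilon(a)=e(a1_{[t,t+\varepsilon)})$. As in [1], the hypothesis that $\phi$ has the stochastic differential $\alpha^\mu_\nu\,\mathrm dA^\nu_\mu$ at $t$ is used in its weak form. That is, for $\psi,\chi\in\mathfrak D_t$ and $a,b\in\mathcal K$,
$$\frac{d}{d\varepsilon}\Big|_{0+}\big\langle\chi\otimes e_\varepsilon(b)\,\big|\,\phi_{t+\varepsilon}(x)\,\psi\otimes e_\varepsilon(a)\big\rangle=\big\langle\chi\oplus(b\otimes\chi)\,\big|\,\boldsymbol\lambda(x)\big(\psi\oplus(a\otimes\psi)\big)\big\rangle.\tag{10}$$
This is the differential form of the Hudson–Parthasarathy formula for matrix elements of stochastic integrals [10]. The term $\mathbf 1\otimes\phi_t$ comes from $\langle e_\varepsilon(b)|e_\varepsilon(a)\rangle=e^{\varepsilon\langle b|a\rangle}$.

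**Theorem 2 (Belavkin).** *If $\phi$ is positive definite and satisfies* (10), *then $\boldsymbol\lambda(x^\star)=\boldsymbol\lambda(x)^\dagger$, and the pair $\boldsymbol\lambda,\iota$ satisfies* (iv) *on $V_t$.*

*Proof.* Every vector of $V_t$ is a finite sum of vectors of the form $\psi\oplus(a\otimes\psi)$. Indeed, $a=0$ gives $\psi\oplus0$, and subtraction gives $0\oplus(a\otimes\psi)$.

Positive definiteness implies $\phi_\tau(x^\star)=\phi_\tau(x)^\dagger$ for all $\tau$. So the first assertion follows from (10).

In (iv), splitting a vector $v_r$ into summands and repeating $x_r$ changes neither sum. We may therefore assume $v_r=\psi_r\oplus(a_r\otimes\psi_r)$. The function
$$g(\varepsilon)=\sum_{r,s}\big\langle\psi_s\otimes e_\varepsilon(a_s)\,\big|\,\phi_{t+\varepsilon}(x_s^\star x_r)\,\psi_r\otimes e_\varepsilon(a_r)\big\rangle$$
is nonnegative. The two sums in (iv) are $g(0)$ and, by (10), the right derivative of $g$ at $0$. If the first vanishes, the second is nonnegative. ∎

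Taking $t=0$ and $\phi_0=i$, Theorems 1 and 2 show that the germ of every such process has the structure (ii) and the dilation (iii).
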